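\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Act}{\mathbb{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\df}{\coloneqq}

\begin{document}

\title[Strong Markov solutions in ergodic control]
{On optimal strong Markov solutions\\ of degenerate ergodic control problems}
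\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For degenerate diffusions, and for controlled martingale problems in general,
Bhatt and Borkar [\emph{Ann. Probab.} \textbf{24} (1996)] show that the ergodic
cost is minimized by an ergodic process and, separately, by a Markov process
which need not be time-homogeneous.
Arapostathis, Borkar and Ghosh ask whether the two properties can be combined,
and whether Krylov's selection procedure can be used for the ergodic cost.
We settle these questions for strong Markov processes.
Every extreme infinitesimally invariant measure is the limit in probability of
the empirical measures of a time-homogeneous strong Markov solution, from almost
every initial state.
Hence such a solution minimizes the ergodic cost, with no nondegeneracy,
uniqueness or mixing hypothesis.
Stationarity cannot be added: we construct a smooth three-dimensional problem in
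which no optimal stationary process is strong Markov.
The method is to turn the constraints of the linear program for the ergodic
problem into one lower semicontinuous penalty, and to start Krylov's procedure
from a game against an opponent who kills the process at a bounded rate.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Polish space, $\Act$ a compact metric space, and
$\Ag\colon\Dom\to C_b(E\times\Act)$ a linear operator on a subspace $\Dom$ of
$C_b(E)$.
A \emph{solution} of the controlled martingale problem is the law of a pair
$(X,U)$, with $X$ a c\`adl\`ag process in $E$ and $U$ a relaxed control, such that
\begin{equation}\label{MP}
M^f_t \,\df\, f(X_t)-f(X_0)-\int_0^t\!\int_\Act \Ag f(X_s,u)\,U_s(\D u)\,\D s
\tag{\textsf{MP}}
\end{equation}
is a martingale for every $f\in\Dom$.
The basic example is a controlled diffusion with a possibly singular diffusion
matrix.
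Given a running cost $c\ge0$, the ergodic control problem is to minimize
\begin{equation}\label{EC}
\limsup_{T\to\infty}\,\frac1T\,
\Exp\int_0^T\!\int_\Act c(X_t,u)\,U_t(\D u)\,\D t \tag{\textsf{EC}}
\end{equation}
over all solutions.
A degenerate process need not forget its initial state, so the initial law is
chosen along with the control.

For nondegenerate diffusions, under standard conditions, \eqref{EC} is minimized
by an ergodic strong Markov process \cite{BG,ABG}.
This rests on the well-posedness of the equation under a measurable feedback,
which is lost in the degenerate case.
There, one can still find an optimal stationary process whose control is a
function of the state \cite{Stock,BB96,KS}, but this process need not be Markov.
Bhatt and Borkar \cite{BB96} also obtain an optimal Markov process, which is not
known to be time-homogeneous or ergodic.
For discounted and finite horizon costs the difficulty is overcome in
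\cite{Haus,ENJ} by Krylov's selection procedure \cite{Krylov,SV}, which minimizes
a sequence of functionals over compact sets of laws.
The cost \eqref{EC} is not lower semicontinuous in the law, and so it cannot serve
as the first of these functionals.

The first open problem in the Epilogue of \cite{ABG} asks for an optimal ergodic
Markov process, and in particular whether Krylov's procedure can be employed for
the ergodic cost.
The closest earlier work is \cite{BB05}, which passes to the limit in discounted
selections, under conditions described in \cite{ABG} as very restrictive.
Recent results on Markov representations do not cover the problem.
The existence of a Markov solution under the feedback control is a hypothesis in
\cite{ABGa}, a uniqueness condition is used in \cite{BCR}, and compactness of a
family of continuous disintegrations is assumed in \cite{Pitcho}.

Let $\sS(x)$ be the set of solutions with $X_0=x$, and let
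\begin{equation*}
\cM \,\df\, \bigl\{\mu\in\cP(E\times\Act)\,\colon \mu(\Ag f)=0\ \
\forall\,f\in\Dom\bigr\}
\end{equation*}
be the set of \emph{infinitesimally invariant} measures.
Our standing hypotheses are the following.

\medskip
\begin{itemize}
\item[\textsf{(A1)}]
{\slshape There is a countable set $\Dom_0\subset\Dom$ such that the graph of $\Ag$
lies in the bounded pointwise closure of $\{(f,\Ag f)\colon f\in\Dom_0\}$.}
\item[\textsf{(A2)}]
{\slshape Each $\sS(x)$ is nonempty, and $\bigcup_{x\in C}\sS(x)$ is tight for
every compact $C\subset E$.}
\item[\textsf{(A3)}]
{\slshape For every $\mu\in\cM$ there is a stationary solution such that
$\Exp\int_0^1\!\int_\Act\varphi(X_t,u)\,U_t(\D u)\,\D t=\mu(\varphi)$ for all
$\varphi\in C_b(E\times\Act)$.}
\end{itemize}
\medskip

Property \textsf{(A3)} is the conclusion of the controlled version of
Echeverr\'ia's theorem \cite{Ech,Stock,BB96,KS}.
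All three hold for every controlled diffusion whose coefficients are continuous
and grow at most linearly, even if the diffusion matrix is controlled
(see Section~\ref{S3.1}).

We show that every extreme point $\mu$ of $\cM$ is realized by a time-homogeneous
strong Markov solution with a stationary Markov control: its time averages
converge in mean to the averages under $\mu$, from almost every initial state
(Theorem~\ref{T2.2}).
For an extreme minimizer, this solution is optimal for \eqref{EC}
(Theorem~\ref{T3.1}).
For near-monotone costs there is also a strong Markov solution whose expected cost
up to time $T$ exceeds $T$ times the optimal value by a bounded amount
(Theorem~\ref{T3.2}).
On the other hand, an optimal process which is both stationary and strong Markov
need not exist (Theorem~\ref{T4.1}).

Thus the question about Krylov's procedure has a positive answer.
For strong Markov processes, the question about an optimal ergodic process has a
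positive answer if ergodicity refers to the convergence of time averages, and a
negative one if it includes stationarity.
Two points are not decided here: whether convergence in mean can be improved to
almost sure convergence, and whether there is always an optimal stationary process
which is Markov at deterministic times only.

\subsection{Brief outline of the method}

The linear program associated with \eqref{EC} is
\begin{equation}\label{LP}
\varrho \,\df\, \inf_{\mu\in\cM}\,\mu(c)\,. \tag{\textsf{LP}}
\end{equation}
If $\mu$ is an extreme point of $\cM$, then the functions $\Ag f$ are dense among
the elements of $L^1(\mu)$ with mean zero.
Summing countably many approximation errors gives a lower semicontinuous function
$h\ge0$ with $\mu(h)<\infty$, such that every solution with a \emph{finite} long-run
average of $h$ has the time averages of $\mu$.
We therefore do not have to attain any value exactly.
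It is enough to fix $r>\mu(h)$, and to find a strong Markov solution for which
$\Exp\int_0^T(h-r)\,\D t$ is bounded above.

To find it, we let an opponent kill the process at an adapted rate in $[0,1]$, and
we minimize the worst case of the expected total of $h-r$.
This criterion is lower semicontinuous.
Since the rate is bounded, the future after any bounded stopping time keeps a
positive weight.
As a result, minimizers remain minimizers after conditioning, which is what
Krylov's procedure needs.
Finally, a maximal ergodic argument shows that the value of the game is finite
almost everywhere.

\subsection{Notation}

We write $\cP(Y)$ for the Borel probability measures on $Y$ with the weak
topology, and $\mu(g)$ for $\int g\,\D\mu$.
A function is \emph{inf-compact} if its sublevel sets are compact.

The path space is $\Omega\df D([0,\infty);E)\times\mathscr{U}$.
Here $\mathscr{U}$ is the compact metrizable space of measurable maps
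$U\colon[0,\infty)\to\cP(\Act)$, modulo null sets, with the topology of weak
convergence of $U_t(\D u)\,\D t$ on bounded time intervals.
The shifts are denoted by $\theta_t$, and the canonical filtration by $(\cF_t)$.
A Borel function on $\Omega$ is $\cF_t$-measurable exactly when it depends only on
the path on $[0,t]$.
We fix a progressively measurable version of $U$.
\emph{Stopping times are always those of the right-continuous filtration
$(\cF_{t+})$.}

For a Borel function $g$ on $E\times\Act$ we put
\begin{equation*}
g_t \,\df\, \int_\Act g(X_t,u)\,U_t(\D u)\,,\qquad
\zeta_T(g) \,\df\, \frac1T\int_0^T g_t\,\D t\,,
\end{equation*}
so that $\zeta_T$ is the empirical measure.
If $\varphi\in C_b(E\times\Act)$ and $a\in L^1(0,\infty)$, then
$\int_0^\infty a(t)\varphi_t\,\D t$ is continuous on $\Omega$.
We fix a countable convergence determining set $\Phi\subset C_b(E\times\Act)$.

For $P\in\cP(\Omega)$ and a finite stopping time $\tau$, we denote by $P^\tau$ a
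regular conditional law of $\theta_\tau$ given $\cF_{\tau+}$.
We use two standard facts \cite{SV,EK}.
First, the graph of $x\mapsto\sS(x)$ is closed, so each $\sS(x)$ is compact by
\textsf{(A2)}.
Second, by optional stopping and \textsf{(A1)},
\begin{equation}\label{E-cond}
P^\tau\in\sS(X_\tau)\quad P\text{-a.s.,\quad for every solution $P$ and bounded
stopping time $\tau$.}
\end{equation}

\section{Main results}\label{S2}

\begin{definition}\label{D2.1}
A \emph{strong Markov solution} on a Borel set $D\subset E$ is a Borel family
$Q_x\in\sS(x)$, $x\in D$, together with a Borel map $v\colon D\to\cP(\Act)$, such
that for every $x\in D$:
\begin{enumerate}
\item[(i)]
$Q_x$-a.s., $X_t\in D$ for all $t$, and $U_t=v(X_t)$ for almost all $t$;
\item[(ii)]
$(Q_x)^\tau=Q_{X_\tau}$ holds $Q_x$-a.s., for every finite stopping time $\tau$.
\end{enumerate}
We write $\Exp_x$ for the expectation under $Q_x$.
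\end{definition}

Fix a lower semicontinuous $h\colon E\times\Act\to[0,\infty]$ and a number $r\ge0$.
For $P\in\cP(\Omega)$ define
\begin{equation*}
S_t \,\df\, \int_0^t (h_s-r)\,\D s\,,\qquad
R(P) \,\df\, \sup_\tau\,\Exp^P[S_\tau]\,,
\end{equation*}
where $\tau$ ranges over the bounded stopping times.
A minimizer of $R$ need not remain a minimizer after conditioning, so we replace
$R$ by a comparable functional.
The device is randomized stopping with a bounded intensity, as in
\cite{Krylov-book}.

Let $\sK$ be the class of $(\cF_t)$-adapted processes $K$ such that $K_0=0$ and
$0\le K_t-K_s\le t-s$ for $s\le t$, with $K_t-K_s=t-s$ whenever $s\ge T_K$, for
some constant $T_K$.
Define
\begin{equation*}
J_K(P) \,\df\, \Exp^P\int_0^\infty e^{-K_t}(h_t-r)\,\D t\,,\qquad
J(P) \,\df\, \sup_{K\in\sK}\,J_K(P)\,.
\end{equation*}
Each $J_K$ is bounded below, since $K_t\ge t-T_K$.
The choice $K_t=t$ shows that $J\ge-r$.
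We call $K$ \emph{regular} if every $K_t$ is continuous on $\Omega$.

\begin{lemma}\label{L2.1}
The following hold.
\begin{enumerate}
\item[\textup{(a)}]
$R-r\le J\le R$.
\item[\textup{(b)}]
There are regular $K^1,K^2,\dotsc$ in $\sK$ such that $J=\sup_i J_{K^i}$, and $J$
is lower semicontinuous on $\cP(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is a bounded stopping time, then $K_t=(t-\tau)^+$ belongs to $\sK$, and
$J_K(P)\ge\Exp^P[S_\tau]-r$.
Conversely, given $K\in\sK$, let $\tau_a\df\inf\{t\colon K_t\ge a\}$.
This is a stopping time bounded by $T_K+a$, and
\begin{equation}\label{E-mix}
e^{-K_t} \,=\, \int_0^\infty e^{-a}\,\mathbf{1}_{\{t<\tau_a\}}\,\D a\,.
\end{equation}
Hence $J_K(P)=\int_0^\infty e^{-a}\,\Exp^P[S_{\tau_a}]\,\D a\le R(P)$, and (a)
follows.

If $K$ is regular and $\varphi\in C_b(E\times\Act)$, then
$\int_0^\infty e^{-K_t}\varphi_t\,\D t$ is bounded and continuous on $\Omega$.
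Since $h$ is an increasing limit of bounded continuous functions, $J_K$ is lower
semicontinuous.

We next show that $J(P)$ is the supremum of $J_K(P)$ over regular $K$.
If $\Exp^P\int_0^\infty e^{-t}h_t\,\D t=\infty$, take $K_t=t$.
Otherwise, fix $K\in\sK$ and an integer $T>T_K$, and let
\begin{equation*}
Z_i \,\df\, n\bigl(K_{(i-1)/n}-K_{(i-2)/n}\bigr)\in[0,1]\,,\qquad 2\le i<nT\,.
\end{equation*}
By the right-continuity of $X$, the $\sigma$-field $\cF_{(i-1)/n}$ is contained in
the one generated by the continuous functions $\int_0^s\varphi_t\,\D t$, with
$s\le i/n$ and $\varphi\in C_b(E\times\Act)$.
So there is a continuous, $\cF_{i/n}$-measurable $Z_i'\colon\Omega\to[0,1]$ with
$\Exp^P|Z_i-Z_i'|\le1/n$.
Let $K^{(n)}$ have slope $0$ on $(0,\frac2n)$, slope $Z'_i$ on
$(\frac in,\frac{i+1}n)$, and slope $1$ on $(T,\infty)$.
Then $K^{(n)}$ is regular, and
\begin{equation*}
\Exp^P\bigl|K^{(n)}_t-K_t\bigr| \,\le\, \frac{T+3}{n}\,,\qquad
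e^{-K^{(n)}_t} \,\le\, e^{T-t}\qquad\forall\,t\ge0\,.
\end{equation*}
By dominated convergence, $J_{K^{(n)}}(P)\to J_K(P)$.

Thus $J$ is a supremum of lower semicontinuous functions $J_K$ on a separable
metrizable space.
By the Lindel\"of property, countably many of them suffice.
\end{proof}

We continue with a dynamic programming principle for $J$.
Let $P$ be a solution, $\tau$ a bounded stopping time, and $y\mapsto Q_y\in\sS(y)$ a
Borel map on $E$.
Let $\omega*\omega'$ be the path which equals $\omega$ before time $\tau(\omega)$,
and $\omega'(\,\cdot-\tau(\omega))$ from then on.
We denote by $P\otimes_\tau Q$ the law of $\omega*\omega'$ under
$P(\D\omega)\,Q_{X_\tau(\omega)}(\D\omega')$.
For a random variable $\xi\ge-r$, put
\begin{equation*}
\cE(\xi) \,\df\, \sup_{K\in\sK}\,
\Exp^P\biggl[\int_0^\tau e^{-K_t}(h_t-r)\,\D t+e^{-K_\tau}\xi\biggr]\,.
\end{equation*}

\begin{lemma}\label{L2.2}
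With this notation, the following hold.
\begin{enumerate}
\item[\textup{(a)}]
$\cE\bigl(J(P^\tau)\bigr)\le J(P)$.
\item[\textup{(b)}]
$P\otimes_\tau Q$ is a solution with the same initial law as $P$, and
$J(P\otimes_\tau Q)\le\cE\bigl(J(Q_{X_\tau})\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $K\in\sK$ and $n\in\NN$.
Let $\iota$ be the first index $i\le n$ which maximizes $J_{K^i}(P^\tau)$, and set
\begin{equation*}
\widetilde K_t \,\df\, K_{t\wedge\tau}+K^{i}_{(t-\tau)^+}\circ\theta_\tau
\qquad\text{on\ }\{\iota=i\}\,.
\end{equation*}
The index $\iota$ is $\cF_{\tau+}$-measurable.
Hence $\tau$ and $\iota$ are $\cF_t$-measurable on the event $\{\tau<t\}\in\cF_t$,
and it follows that $\widetilde K\in\sK$.
Conditioning on $\cF_{\tau+}$ gives
\begin{equation*}
J(P) \,\ge\, J_{\widetilde K}(P) \,=\,
\Exp^P\biggl[\int_0^\tau e^{-K_t}(h_t-r)\,\D t
+e^{-K_\tau}\max_{i\le n}J_{K^i}(P^\tau)\biggr]\,.
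\end{equation*}
Part (a) follows by monotone convergence and Lemma~\ref{L2.1}\,(b).

For (b), note that almost surely $\omega*\omega'$ agrees with $\omega$ on the
closed interval $[0,\tau]$, where $\tau=\tau(\omega)$.
So for $s<t$,
\begin{equation*}
(M^f_t-M^f_s)(\omega*\omega') \,=\,
(M^f_{t\wedge\tau}-M^f_{s\wedge\tau})(\omega)
+(M^f_{(t-\tau)^+}-M^f_{(s-\tau)^+})(\omega')\,.
\end{equation*}
Multiply by $Z(\omega*\omega')$, with $Z$ bounded and $\cF_s$-measurable.
The first term vanishes unless $\tau>s$, in which case
$Z(\omega*\omega')=Z(\omega)$.
It therefore has mean zero by optional stopping.
The second has mean zero for each fixed $\omega$, because $Z(\omega*\,\cdot\,)$ is
$\cF_{(s-\tau)^+}$-measurable.
Thus $P\otimes_\tau Q$ is a solution.

Finally, for $K\in\sK$ and fixed $\omega$, the process
$K'_t(\omega')\df(K_{\tau+t}-K_\tau)(\omega*\omega')$ belongs to $\sK$, so
$J_{K'}(Q_{X_\tau(\omega)})\le J(Q_{X_\tau(\omega)})$.
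Splitting the integral in $J_K(P\otimes_\tau Q)$ at $\tau$ gives the inequality.
\end{proof}

Define
\begin{equation}\label{E-W}
W(x) \,\df\, \min_{P\in\sS(x)}J(P)\,,\qquad D \,\df\, \{x\in E\colon W(x)<\infty\}\,.
\end{equation}
By \textsf{(A2)}, the closed graph property and Lemma~\ref{L2.1}\,(b), the minimum
is attained and $W$ is lower semicontinuous.
In particular, $D$ is Borel.

\begin{theorem}\label{T2.1}
There is a strong Markov solution on $D$ such that $J(Q_x)=W(x)$ for all $x\in D$.
In particular,
\begin{equation}\label{ET2.1}
\Exp_x\int_0^T h_t\,\D t \,\le\, rT+W(x)+r\qquad\forall\,x\in D\,,\ \ \forall\,T\ge0\,.
\end{equation}
\end{theorem}

\begin{proof}
We use the Arsenin--Kunugui theorem \cite[Theorem~18.18]{Kechris}: a Borel subset of
a product of two Polish spaces with compact sections has a Borel projection, and
admits a Borel selection over it.

Call a family of sets $\sS'(x)\subset\sS(x)$, $x\in D$, \emph{stable} if the sets
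are nonempty and compact, their graph is Borel, and for all $x\in D$,
$P\in\sS'(x)$ and bounded stopping times $\tau$ we have:
\begin{itemize}
\item[\textsf{(S1)}]
$P$-a.s., $X_\tau\in D$ and $P^\tau\in\sS'(X_\tau)$;
\item[\textsf{(S2)}]
$P\otimes_\tau Q\in\sS'(x)$ for every Borel selection $Q$ of $\sS'$.
\end{itemize}
By \textsf{(S1)}, the values of $Q$ off $D$ play no role in \textsf{(S2)}.

\smallskip
\emph{Step 1. The minimizers of $J$ form a stable family.}
For $x\in E$, let $\sS_0(x)\df\{P\in\sS(x)\colon J(P)=W(x)\}$.
These sets are nonempty and compact, and have a Borel graph.
Let $Q$ be any Borel selection of $\sS_0$ on $E$; every Borel selection on $D$
extends to one.
Let $x\in D$, $P\in\sS_0(x)$ and $\tau\le T$.
Put $\xi\df W(X_\tau)$ and $\xi'\df J(P^\tau)$, so that $-r\le\xi\le\xi'$ by
\eqref{E-cond}.
By Lemma~\ref{L2.2},
\begin{equation*}
W(x) \,\le\, J(P\otimes_\tau Q) \,\le\, \cE(\xi) \,\le\, \cE(\xi')
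\,\le\, J(P) \,=\, W(x) \,<\, \infty\,.
\end{equation*}
So equality holds throughout, which gives \textsf{(S2)}.
The choice $K_t=(t-\tau)^+$ shows that $\xi'$ is integrable.
Since $e^{-K_\tau}\ge e^{-T}$ for every $K\in\sK$, we also have
\begin{equation*}
\cE(\xi') \,\ge\, \cE(\xi)+e^{-T}\,\Exp^P[\xi'-\xi]\,.
\end{equation*}
Therefore $\xi'=\xi<\infty$ a.s., which is \textsf{(S1)}.

\smallskip
\emph{Step 2. Successive minimization.}
Here we follow \cite{Krylov,SV}.
Let $(k_n,\varphi^n)_{n\ge1}$ enumerate the pairs consisting of a positive integer
and an element of $\Phi$, and let
$F_n\df\int_0^\infty e^{-k_nt}\varphi^n_t\,\D t$.
Suppose that $\sS_{n-1}$ is stable.
For $x\in D$, let $w_n(x)$ be the minimum of $P(F_n)$ over $\sS_{n-1}(x)$, and let
$\sS_n(x)$ be the nonempty compact set of minimizers.
Each set $\{w_n\le a\}$ is the projection of a Borel set with compact sections.
Hence $w_n$ is Borel, and so is the graph of $\sS_n$.
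For $P\in\sS_n(x)$ and a Borel selection $Q$ of $\sS_n$, the stability of
$\sS_{n-1}$ yields
\begin{align*}
w_n(x) \,\le\, (P\otimes_\tau Q)(F_n)
&\,=\, \Exp^P\biggl[\int_0^\tau e^{-k_nt}\varphi^n_t\,\D t
+e^{-k_n\tau}w_n(X_\tau)\biggr]\\
&\,\le\, \Exp^P\biggl[\int_0^\tau e^{-k_nt}\varphi^n_t\,\D t
+e^{-k_n\tau}P^\tau(F_n)\biggr] \,=\, w_n(x)\,.
\end{align*}
Again equality holds throughout, so $\sS_n$ is stable.
The sets $\sS_\infty(x)\df\bigcap_n\sS_n(x)$ are thus nonempty and compact, have a
Borel graph, and satisfy \textsf{(S1)}.
Let $(Q_x)_{x\in D}$ be a Borel selection of $\sS_\infty$.

\smallskip
\emph{Step 3. Each $\sS_\infty(x)$ is a singleton.}
Let $x\in D$ and $P\in\sS_\infty(x)$.
For every positive integer $k$, the identity
\begin{equation}\label{PT2.1}
\Exp^P\int_0^\infty e^{-kt}\varphi_t\,\D t \,=\,
\Exp_x\int_0^\infty e^{-kt}\varphi_t\,\D t
\end{equation}
holds for $\varphi\in\Phi$, and hence for all bounded Borel $\varphi$.
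By the Weierstrass approximation theorem and the right-continuity of $X$, each
$X_t$ has the same law under $P$ and $Q_x$.
Applying this to $P^s$ by means of \textsf{(S1)}, we see that $X$ is a Markov
process under $P$, with transition function $Q_y(X_t\in\cdot\,)$.
This determines the law of $X$.

For $y\in D$, define $v_k(y)\in\cP(\Act)$ by
$v_k(y)(\psi)\df k\,\Exp_y\int_0^\infty e^{-ks}U_s(\psi)\,\D s$.
Let $v(y)$ be the limit of $v_k(y)$ when it exists, and a fixed measure otherwise.
Then $v$ is Borel.
By \textsf{(S1)} and \eqref{PT2.1},
\begin{equation*}
v_k(X_t)(\psi) \,=\,
\Exp^P\biggl[k\int_0^\infty e^{-ks}U_{t+s}(\psi)\,\D s\,\Bigm|\,\cF_{t+}\biggr]\,,
\qquad \psi\in C(\Act)\,.
\end{equation*}
By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t$
the variable inside the brackets converges boundedly, $P$-a.s., to $U_t(\psi)$.
Letting $\psi$ run over a countable dense set, we obtain $U_t=v(X_t)$ a.s., for
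almost every $t$.
So $U$ is a fixed function of $X$, and $P=Q_x$.

\smallskip
\emph{Step 4. Conclusion.}
Now \textsf{(S1)} is property (ii) of Definition~\ref{D2.1} for bounded stopping
times.
It extends to finite ones by considering $\tau\wedge n$ on $\{\tau<n\}$.
Since $X_\tau\in D$ a.s.\ for every bounded stopping time, the optional section
theorem \cite[Chapter~IV]{DM} shows that a.s.\ $X$ never leaves $D$.
Finally, \eqref{ET2.1} follows from Lemma~\ref{L2.1}\,(a).
\end{proof}

We now choose $h$.
The martingale $M^f$ has uniformly bounded increments over intervals of length at
most one.
Hence there is a constant $C_f$ such that every solution satisfies
\begin{equation}\label{E-LLN}
\Exp\,\bigl|\zeta_T(\Ag f)\bigr| \,\le\, C_f\,T^{-1/2}\qquad\forall\,T\ge1\,.
\end{equation}

\begin{lemma}\label{L2.3}
Let $\mu$ be an extreme point of $\cM$, and let $G$ be a countable set of
real-valued, $\mu$-integrable Borel functions.
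There is a lower semicontinuous $h\colon E\times\Act\to[0,\infty]$ with
$\mu(h)<\infty$, such that every solution with
$\limsup_{T\to\infty}\Exp\,\zeta_T(h)<\infty$ satisfies
\begin{equation*}
\Exp\,\bigl|\zeta_T(g)-\mu(g)\bigr| \,\xrightarrow[T\to\infty]{}\, 0
\qquad\forall\,g\in G\,.
\end{equation*}
\end{lemma}

\begin{proof}
We begin with the argument of Douglas \cite{Douglas}.
Suppose that $\eta\in L^\infty(\mu)$ satisfies $|\eta|\le1$, $\mu(\eta)=0$, and
$\mu(\eta\,\Ag f)=0$ for all $f\in\Dom$.
Then $(1\pm\eta)\mu\in\cM$, so $\eta=0$ by extremality.
By the Hahn--Banach theorem, $\RR+\Ag(\Dom)$ is dense in $L^1(\mu)$.
Since $\mu(\Ag f)=0$, the space $\Ag(\Dom)$ is dense among the functions with mean
zero.

Write $G=\{g^1,g^2,\dotsc\}$, and choose $f_{j,n}\in\Dom$ such that
\begin{equation*}
e_{j,n} \,\df\, \bigl|g^j-\mu(g^j)-\Ag f_{j,n}\bigr|
\qquad\text{satisfies}\qquad \mu(e_{j,n}) \,\le\, 2^{-j-n}\,.
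\end{equation*}
The sum $\sum_{j,n}e_{j,n}$ is nonnegative, Borel and $\mu$-integrable.
Write it as $\sum_i a_i\mathbf{1}_{B_i}$, with $a_i>0$ and $B_i$ Borel.
Choose open sets $O_i\supset B_i$ with $a_i\,\mu(O_i\setminus B_i)\le2^{-i}$, and
let $h\df\sum_i a_i\mathbf{1}_{O_i}$.
Then $h$ is lower semicontinuous, $\mu(h)<\infty$, and $h\ge\sum_{j,n}e_{j,n}$
everywhere.
In particular $|g^j|\le h+\text{const}$, and for every $N$,
\begin{equation*}
N\,\Exp\,\bigl|\zeta_T(g^j)-\mu(g^j)\bigr| \,\le\,
\Exp\,\zeta_T(h)+\sum_{n=1}^N\Exp\,\bigl|\zeta_T(\Ag f_{j,n})\bigr|\,.
\end{equation*}
Let $T\to\infty$, using \eqref{E-LLN}, and then divide by $N$ and let $N\to\infty$.
\end{proof}

It remains to show that the set $D$ is large.
We denote by $\mu_E$ the marginal of $\mu$ on $E$.

\begin{lemma}\label{L2.4}
Let $\mu$ be an extreme point of $\cM$, let $h\ge0$ be lower semicontinuous, and
suppose that $\mu(h)<r$.
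Then the set $D$ in \eqref{E-W} satisfies $\mu_E(D)=1$.
\end{lemma}

\begin{proof}
Take the stationary solution in \textsf{(A3)}, and extend it to a stationary process
indexed by $\RR$, with law $\mathbb{P}$.
Let $\cG_t$ be generated by the path on $(-\infty,t]$.
By stationarity and a monotone class argument, each $M^f$ is a
$(\cG_t)_{t\ge0}$-martingale.
Let
\begin{equation*}
\xi_n \,\df\, \int_n^{n+1}(h_t-r)\,\D t\,,\qquad \delta \,\df\, r-\mu(h)\,>\,0\,.
\end{equation*}
Under the stationary solution, $\Exp\,\zeta_T(g)=\mu(g)$ for every Borel $g\ge0$.
So Lemma~\ref{L2.3}, with $G=\{h\mathbf{1}_{\{h<\infty\}}\}$, applies to this
solution and gives
\begin{equation}\label{PL2.4A}
\frac1n\sum_{k=0}^{n-1}\xi_k \,\xrightarrow[n\to\infty]{}\, -\delta
\quad\text{in\ }L^1(\mathbb{P})\,.
\end{equation}

We now adapt Garsia's proof of the maximal ergodic theorem \cite{Garsia}.
Define
\begin{equation*}
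Y^0_n \,\df\, 0\,,\qquad
Y^{N+1}_n \,\df\, \Bigl(\Exp\bigl[\xi_n+Y^N_{n+1}\bigm|\cG_n\bigr]\Bigr)^+\,.
\end{equation*}
These variables are integrable, and $Y^N_n=Y^N_0\circ\theta_n$ a.s.
As $N\to\infty$ they increase to limits $Y_n\in[0,\infty]$, which satisfy
\begin{equation}\label{PL2.4B}
Y_n \,\ge\, \Exp\bigl[\xi_n+Y_{n+1}\bigm|\cG_n\bigr]\,.
\end{equation}
Thus $\{Y_1=\infty\}\subset\{Y_0=\infty\}$ up to a null set.
The two events have the same probability, so $B\df\{Y_0=\infty\}\in\cG_0$ is
a.s.\ invariant under $\theta_1$.
With $B_N\df B\cap\{Y_0^{N+1}>0\}$, we have
\begin{equation*}
\Exp\bigl[Y_0^{N+1};B\bigr] \,=\, \Exp\bigl[\xi_0+Y_1^N;B_N\bigr]
\,\le\, \Exp[\xi_0;B_N]+\Exp\bigl[Y_0^N;B\bigr]\,.
\end{equation*}
Hence $\Exp[\xi_0;B_N]\ge0$.
Since $B_N\uparrow B$, we obtain $\Exp[\xi_0;B]\ge0$.
But invariance and \eqref{PL2.4A} give $\Exp[\xi_0;B]=-\delta\,\mathbb{P}(B)$.
Therefore $Y_0<\infty$ a.s.

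Let $a$ be such that $A\df\{Y_0\le a\}$ has positive probability, and let $P$ be
the law of the path on $[0,\infty)$ conditioned on $A$.
Since $A\in\cG_0$, $P$ is a solution.
By \eqref{PL2.4B}, $Y_n+S_n$ is a $(\cG_n)$-supermartingale under
$\mathbb{P}(\,\cdot\mid A)$.
If $\tau$ is a bounded stopping time, then $\sigma\df\lfloor\tau\rfloor+1$ is a
$(\cG_n)$-stopping time, and $S_\tau\le S_\sigma+r$.
It follows that $R(P)\le a+r$.
By \eqref{E-cond}, Lemma~\ref{L2.2}\,(a) with $\tau=0$, and Lemma~\ref{L2.1}\,(a),
\begin{equation*}
\Exp^P\bigl[W(X_0)\bigr] \,\le\, J(P) \,\le\, a+r\,.
\end{equation*}
So $X_0\in D$ a.s.\ on $A$.
Since $X_0$ has law $\mu_E$, the result follows by letting $a\to\infty$.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{T2.2}
Assume \textup{\textsf{(A1)}--\textsf{(A3)}}.
Let $\mu$ be an extreme point of $\cM$, and let $G$ be a countable set of
real-valued, $\mu$-integrable Borel functions on $E\times\Act$.
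Then there is a strong Markov solution on a Borel set $D$ with $\mu_E(D)=1$, such
that for every $x\in D$ the following hold as $T\to\infty$.
\begin{enumerate}
\item[\textup{(a)}]
$\zeta_T\to\mu$ in $Q_x$-probability.
\item[\textup{(b)}]
$\Exp_x\bigl|\zeta_T(g)-\mu(g)\bigr|\to0$ for every $g\in G\cup C_b(E\times\Act)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ be given by Lemma~\ref{L2.3} for the set $G\cup\Phi$, and let
$r\df\mu(h)+1$.
Take the strong Markov solution in Theorem~\ref{T2.1}.
Then $\mu_E(D)=1$ by Lemma~\ref{L2.4}.
By \eqref{ET2.1}, Lemma~\ref{L2.3} applies to each $Q_x$, and gives (b) for
$g\in G\cup\Phi$.
Since $\Phi$ is countable and convergence determining, (a) follows.
In turn, (a) implies (b) for all bounded continuous $g$.
\end{proof}

\begin{remark}
By dominated convergence, (a) also holds when the process is started with the law
$\mu_E$.
One cannot require $D=E$, since there may be closed sets disjoint from the support
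of $\mu_E$ which no solution can leave.
\end{remark}

\section{Implications for the ergodic control problem}\label{S3}

In this section $c\colon E\times\Act\to[0,\infty)$ is Borel, and the value $\varrho$
of \eqref{LP} is finite.
We say that $c$ is \emph{near-monotone} if it is lower semicontinuous and
$\{c\le\varrho+\varepsilon\}$ is compact for some $\varepsilon>0$.

\begin{theorem}\label{T3.1}
Assume \textup{\textsf{(A1)}--\textsf{(A3)}}.
\begin{enumerate}
\item[\textup{(a)}]
If the infimum in \eqref{LP} is attained, then it is attained at an extreme point
of $\cM$.
For every extreme minimizer $\mu$ there is a strong Markov solution on a Borel set
$D$ with $\mu_E(D)=1$, such that for all $x\in D$ we have $\zeta_T\to\mu$ in
$Q_x$-probability, and
\begin{equation*}
\lim_{T\to\infty}\,
\Exp_x\biggl|\frac1T\int_0^T\!\int_\Act c(X_t,u)\,v(X_t)(\D u)\,\D t-\varrho\biggr|
\,=\,0\,.
\end{equation*}
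\item[\textup{(b)}]
Suppose that $c$ is inf-compact.
Alternatively, suppose that $c$ is near-monotone, $E$ is locally compact, and each
$\Ag f$ vanishes at infinity.
Then the infimum in \eqref{LP} is attained, and every solution satisfies
$\liminf_{T\to\infty}\Exp\,\zeta_T(c)\ge\varrho$.
Consequently, each $Q_x$ in \textup{(a)} minimizes \eqref{EC} over all controls and
all initial laws.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu_0$ be a minimizer.
Choose a metrizable compactification $Z$ of $E\times\Act$ to which the functions
$\Ag f$, $f\in\Dom_0$, extend continuously.
Being Polish, $E\times\Act$ is Borel in $Z$.
The measures in $\cP(Z)$ which annihilate these extensions form a compact, convex,
metrizable set.
By Choquet's theorem, $\mu_0$ is the barycenter of a probability measure carried by
the extreme points of this set.
The barycentric formula extends to nonnegative Borel functions.
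So almost every one of these extreme points is carried by $E\times\Act$, and is then
an extreme point of $\cM$ by \textsf{(A1)}.
Their costs are at least $\varrho$ and average to $\varrho$, so almost all of them
are minimizers.
The rest of (a) is Theorem~\ref{T2.2} with $G=\{c\}$.

Part (b) is standard \cite{BB96,ABG}, and we recall the argument.
Let $\nu_n$ be probability measures such that $\nu_n(\Ag f)\to0$ for all $f\in\Dom$,
and $\nu_n(c)\to\ell\le\varrho$.
If $c$ is inf-compact, a subsequence converges to some $\nu\in\cM$ with
$\nu(c)\le\ell$.
In the other case, a subsequence converges vaguely to a measure $\nu$ of mass
$a\le1$ which annihilates every $\Ag f$.
Then
\begin{equation*}
\ell \,\ge\, \nu(c)+(1-a)(\varrho+\varepsilon) \,\ge\, \varrho+(1-a)\varepsilon\,,
\end{equation*}
which forces $a=1$.
In both cases $\nu\in\cM$ and $\nu(c)=\ell=\varrho$.
It remains to apply this to a minimizing sequence for \eqref{LP} and, using
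\eqref{E-LLN}, to the mean empirical measures of a solution.
\end{proof}

Theorem~\ref{T2.1} can also be applied with $h=c$ and $r=\varrho$, which gives a
rate.
For $\alpha>0$, let
\begin{equation*}
V_\alpha(x) \df \inf_{P\in\sS(x)}\Exp^P\!\int_0^\infty\! e^{-\alpha t}c_t\,\D t\,,
\qquad m_\alpha \df \inf_E V_\alpha\,,\qquad
V(x) \df \liminf_{\alpha\downarrow0,\ y\to x}\bigl(V_\alpha(y)-m_\alpha\bigr)\,.
\end{equation*}
By \textsf{(A3)} and \eqref{E-cond} with $\tau=0$, we have
$\alpha m_\alpha\le\varrho$.
The function $V$ is the one used for discrete time problems in \cite{Schal,FKZ}.
No equicontinuity of the functions $V_\alpha$ is assumed below.

\begin{theorem}\label{T3.2}
Assume \textup{\textsf{(A1)}--\textsf{(A3)}}, and let $c$ be near-monotone.
Then $\min_E V=0$, and there is a strong Markov solution on a Borel set
$D\supset\{V<\infty\}$ such that
\begin{equation*}
\Exp_x\int_0^T c_t\,\D t \,\le\, \varrho\,T+V(x)+\varrho
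\qquad\forall\,x\in D\,,\ \ \forall\,T\ge0\,.
\end{equation*}
In particular, if $V$ is finite, then $D=E$ and the cost \eqref{EC} is at most
$\varrho$ from every initial state.
\end{theorem}

\begin{proof}
Take $h=c$ and $r=\varrho$.
By Theorem~\ref{T2.1}, it suffices to show that $W\le V$ and that $V$ has a zero.

Let $P\in\sS(y)$ have $\alpha$-discounted cost $I<\infty$, and let $\tau$ be a
bounded stopping time.
By \eqref{E-cond}, the discounted cost $I^\tau$ of $P^\tau$ is at least
$V_\alpha(X_\tau)\ge m_\alpha$.
Since $\alpha m_\alpha\le\varrho$,
\begin{equation}\label{PT3.2A}
I-m_\alpha \,\ge\, \Exp^P\biggl[\int_0^\tau e^{-\alpha t}(c_t-\varrho)\,\D t
+e^{-\alpha\tau}\bigl(I^\tau-m_\alpha\bigr)\biggr]\,.
\end{equation}
Dropping the last term and using \eqref{E-mix}, we obtain
\begin{equation}\label{PT3.2B}
\Exp^P\int_0^\infty e^{-K_t-\alpha t}(c_t-\varrho)\,\D t \,\le\, I-m_\alpha
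\qquad\forall\,K\in\sK\,.
\end{equation}
Suppose that $V(x)<\infty$.
Choose $\alpha_n\downarrow0$, $y_n\to x$, and $P_n\in\sS(y_n)$ whose
$\alpha_n$-discounted costs $I_n$ satisfy $I_n-m_{\alpha_n}\to V(x)$.
By \textsf{(A2)}, we may assume that $P_n\to P\in\sS(x)$.
In \eqref{PT3.2B} for $P_n$, take $K$ regular, replace $c$ by a bounded continuous
minorant, and let $n\to\infty$.
Letting the minorant increase to $c$ gives $J_K(P)\le V(x)$.
Hence $W(x)\le V(x)$ by Lemma~\ref{L2.1}\,(b).

Let $C$ be the projection of $\{c\le\varrho+\varepsilon\}$ on $E$, which is compact,
and let $d_\alpha\df\inf_C V_\alpha-m_\alpha$.
Consider the stopping time
$\sigma\df\inf\{t\colon\int_0^t\mathbf{1}_C(X_s)\,\D s>0\}$.
We have $c_t\ge\varrho+\varepsilon$ for almost all $t<\sigma$.
By right-continuity, $X_\sigma\in C$ if $\sigma<\infty$.
Using \eqref{PT3.2A} with $\tau=\sigma\wedge n$, and letting $n\to\infty$, we obtain
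\begin{equation*}
I-m_\alpha \,\ge\,
\Exp^P\Bigl[\frac\varepsilon\alpha\bigl(1-e^{-\alpha\sigma}\bigr)
+e^{-\alpha\sigma}d_\alpha\Bigr]
\,\ge\, \min\Bigl\{\frac\varepsilon\alpha,\,d_\alpha\Bigr\}\,.
\end{equation*}
The infimum of the left-hand side over $y$ and $P$ is zero, so $d_\alpha=0$ for
every $\alpha$.
Since $C$ is compact, $V$ vanishes at some point of $C$.
\end{proof}

\subsection{Remarks on the hypotheses}\label{S3.1}

Suppose first that $E$ is compact, that $\Dom$ is a dense subalgebra of $C(E)$
containing the constants, that $\Ag1=0$, and that $f\mapsto\Ag f(\,\cdot\,,u)$
satisfies the positive maximum principle for each $u$.
Then \textsf{(A1)} holds by separability.
Existence and tightness in \textsf{(A2)} follow from Theorems 4.5.4, 3.9.1 and 3.9.4
of \cite{EK}.
By \cite[Theorem~2.2]{KS}, if $\mu(\D x,\D u)=\mu_E(\D x)\,\eta(x,\D u)$ belongs to
$\cM$, then there is a stationary process $X$ with marginal $\mu_E$ for which
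\eqref{MP} is a martingale with $U_t=\eta(X_t,\cdot\,)$.
It has a c\`adl\`ag version by \cite[Theorem~4.3.6]{EK}, so \textsf{(A3)} holds.

Next, let $E=\RR^d$, $\Dom=C_c^2(\RR^d)+\RR$, and
\begin{equation*}
\Ag f(x,u) \,=\, b(x,u)\cdot\nabla f(x)
+\tfrac12\operatorname{tr}\bigl(\sigma\sigma^{\mathsf T}(x,u)\,\nabla^2f(x)\bigr)\,,
\end{equation*}
with $b$ and $\sigma$ continuous and of at most linear growth in $x$, uniformly in
$u$.
The preceding paragraph applies on the one-point compactification of $\RR^d$.
The usual moment bounds show that solutions started in $\RR^d$ stay there, and are
tight when the initial state ranges over a compact set.
Thus \textsf{(A1)}--\textsf{(A3)} hold.
So Theorems~\ref{T3.1} and~\ref{T3.2} apply to every such diffusion with a
near-monotone cost and $\varrho<\infty$, whatever the rank of $\sigma$.

\section{Failure of stationarity}\label{S4}

We show that the process in Theorem~\ref{T3.1} cannot in general be chosen
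stationary.
Let $E=(\RR/\mathbb{Z})\times\RR^2$, $\Act=[0,1]$, and
$\chi(\vartheta)\df1-\cos2\pi\vartheta$.
The state $X=(\vartheta,y,z)$ evolves by
\begin{equation}\label{E-ODE}
\dot\vartheta \,=\, 1\,,\qquad \dot y \,=\, (u-y)\log3\,,\qquad
\dot z \,=\, u\,\chi'(\vartheta)\,.
\end{equation}
Hypotheses \textsf{(A1)}--\textsf{(A3)} hold as in Section~\ref{S3.1}.
Under any solution the paths satisfy \eqref{E-ODE}, with $u$ the mean of $U_t$.

\begin{theorem}\label{T4.1}
There is a smooth inf-compact cost $c\colon E\to[0,\infty)$ for \eqref{E-ODE} such
that no optimal stationary solution is strong Markov.
More precisely, there is a stopping time $\tau\le1$ such that, under every optimal
stationary solution, the conditional law of $X\circ\theta_\tau$ given the
right-continuous past of $X$ at $\tau$ is not a function of $X_\tau$.
\end{theorem}

\begin{proof}
By \cite{HK,Gril}, there is a closed shift-invariant set $\Sigma$ of binary
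sequences $s=(s_0,s_1,\dotsc)$ which carries exactly one shift-invariant probability
measure $m$, and for which $m$ has positive entropy.
That is,
\begin{equation}\label{PT4.1}
H_m(s_0\mid s_1,s_2,\dotsc) \,>\, 0\,.
\end{equation}
Let $\kappa(s)\df2\sum_{i\ge0}3^{-i-1}s_i$.
This map is injective, and $\kappa(as)=\frac13\kappa(s)+\frac23a$, where $as$ is the
sequence obtained by placing the symbol $a$ in front of $s$.
Define the compact set
\begin{equation*}
\Gamma \,\df\, \Bigl\{\bigl(t\bmod1,\ 3^{-t}\kappa(s)+(1-3^{-t})a,\ a\chi(t)\bigr)
\,\colon\, t\in[0,1]\,,\ a\in\{0,1\}\,,\ as\in\Sigma\Bigr\}\,.
\end{equation*}
It is a union of trajectories of \eqref{E-ODE}.
The one indexed by $as$ has $u\equiv a$, and goes from $(0,\kappa(s),0)$ to
$(0,\kappa(as),0)$.
Let $c\ge0$ be a smooth inf-compact function whose zero set is $\Gamma$.

Take a stationary sequence $(a_n)_{n\in\mathbb{Z}}$ such that $(a_n,a_{n-1},\dotsc)$
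has law $m$.
On $[n,n+1]$, follow the trajectory indexed by $(a_n,a_{n-1},\dotsc)$, and then shift
time by an independent uniform variable in $[0,1)$.
This gives a stationary solution which stays in $\Gamma$, so the optimal cost is zero.

Now let $P$ be any optimal stationary solution.
Its paths stay in $\Gamma$ a.s.
Let $\tau\in[0,1)$ be the number with $\vartheta_0+\tau=0\bmod1$.
It is a function of $X_0$, and $\tau\circ\theta_1=\tau$ a.s.
We have $X_\tau=(0,\kappa(s),0)$ and $X_{\tau+1}=(0,\kappa(s'),0)$ for unique random
elements $s$ and $s'$ of $\Sigma$.
On $(\tau,\tau+1)$ the ratio $z_t/\chi(\vartheta_t)$ is continuous with values in
$\{0,1\}$, so it equals a constant $a$.
By \eqref{E-ODE}, $u=a$ almost everywhere on this interval, and therefore $s'=as$.

Since $s'=s\circ\theta_1$, the sequences $s$ and $s'$ have the same law.
As $s$ is the shift of $s'$, this law is shift-invariant, and so it equals $m$.
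The symbol $a$ is a function of $X\circ\theta_\tau$.
It is also measurable with respect to the right-continuous past of $X$ at $\tau$,
because it can be read from $z$ immediately after $\tau$.
If the conditional law in the statement were a function of $X_\tau$, then $a$ would
a.s.\ be a function of $s$.
This contradicts \eqref{PT4.1}.
\end{proof}

\begin{remark}
The stationary solution constructed in the proof is Markov at deterministic times,
since its present state determines its past.
It has to make a random choice each time $\vartheta$ passes through $0$, and this is
what the strong Markov property forbids.
By Theorem~\ref{T3.1}, the same problem has an optimal strong Markov solution whose
empirical measures converge.
By Theorem~\ref{T4.1}, that solution has no invariant probability measure on $D$.
\end{remark}

\end{document}
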